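\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathrel{\mathsf{R}}}
\renewcommand{\L}{\mathrel{\mathsf{L}}}

\begin{document}

\title[Supernilpotent semigroups]{When is a semigroup supernilpotent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monoid is supernilpotent exactly when it embeds in a nilpotent group.
We prove this and extend it, modulo an annihilator congruence, to all
semigroups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The higher commutator of \cite{bulatov} makes it possible to ask of any
algebra whether it is ``supernilpotent'' \cite{aichinger-mudrinski}.
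A group is $k$-supernilpotent exactly when it is nilpotent of class at
most $k$ \cite{aichinger-ecker,stanovsky-vojtechovsky}, and the property
passes to subsemigroups. So one may hope that
\begin{equation}\label{slogan}
\textrm{supernilpotent monoid = submonoid of a nilpotent group,}
\end{equation}
and that something similar is true when there is no identity element.

We prove (\ref{slogan}), with the same class on both sides
(Theorem~\ref{monoids}). For an arbitrary semigroup $S$ the role of the
group is taken by a completely simple semigroup. Call two elements
$\rho_n$-related if they act in the same way, on the left and on the
right, on all products of $n$ elements. We show that $S$ is both left and
right nilpotent, in the sense of the binary commutator, if and only if for
some $n$ the $n$-th power of $S/\rho_n$ embeds in a completely simple
semigroup with nilpotent subgroups. Every supernilpotent semigroup has
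these properties. They characterize supernilpotence among finite
semigroups and among weakly reductive semigroups, a class which contains
all monoids, all regular semigroups and all cancellative semigroups
(Theorem~\ref{main}). Outside these classes we determine the supernilpotent
semigroups only modulo $\rho_n$, and an example shows that the properties
just listed do not suffice.

The problem has two sources. Mal'cev \cite{malcev} and Neumann and Taylor
\cite{neumann-taylor} described the subsemigroups of nilpotent groups by
cancellation together with certain identities. Later the abelian, or
$1$-supernilpotent, semigroups were studied by Taylor \cite{taylor},
McKenzie \cite{mckenzie} and Warne \cite{warne}. Beyond the abelian case,
commutator theory has been worked out for inverse semigroups by Kinyon and
Stanovsk\'y \cite{kinyon-stanovsky}, and for Rees matrix semigroups and
semigroups with zero by Radovi\'c and Mudrinski \cite{rm-rees,rm-zero};
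see also \cite{djurdjev-mudrinski}. These works rely on regularity or on a
zero. As far as we know, the problem was open even for cancellative
monoids. General theory gives little help. Supernilpotence implies
nilpotence for finite algebras \cite{kearnes-szendrei} and for Taylor
algebras \cite{moorhead}, but not for all algebras \cite{moore-moorhead},
and an infinite semigroup need not have a Taylor term.

The difficulty is the lack of inverses. In a group, a long commutator is
an expression that becomes trivial as soon as any one of its arguments
does, and such an expression violates the higher term condition unless it
vanishes. In a semigroup there is no commutator to write down, and it is
not even clear whether a free semigroup is supernilpotent.

Our first task is therefore to find positive words that do the work of
commutators. They show that a supernilpotent semigroup satisfies a
nontrivial identity. We combine this with a weak cancellation law to
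obtain a nilpotent group of fractions, which settles the case of monoids.
Then we attach such a group to an arbitrary supernilpotent semigroup and
use it as the structure group of a Rees matrix semigroup.

\section{Supernilpotence for Monoids}\label{sec-monoids}

We begin by saying what the commutator conditions mean in a semigroup $S$.
We write $S^n$ for the ideal of products of $n$ elements of $S$, and
$\hat S$ for $S$ with an identity element $1$ adjoined. We put
$S^0=\{1\}$.

A {\bf $k$-cube} in $S$ is a function $f\colon\{0,1\}^k\to S$ of the form
\[
f(\ep_1,\ldots,\ep_k)=s_1(\ep_{j_1})\,s_2(\ep_{j_2})\cdots s_m(\ep_{j_m}),
\]
where $m\geq 1$ and each $s_\ell$ is a function $\{0,1\}\to S$. We call
$s_\ell$ a {\bf letter} of $f$ and $j_\ell$ its {\bf direction}. A
polynomial of $S$ is a word in variables and constants, so the $k$-cubes
are exactly the $k$-dimensional $1,\ldots,1$-matrices of higher commutator
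theory. No new cubes arise if an identity element or an inverse operation
is added to the signature. A homomorphic image of a cube is a cube.

Write $\wec{1}$ for the vertex $(1,\ldots,1)$. For $k\geq1$, the semigroup
$S$ is {\bf $k$-supernilpotent} if every $(k+1)$-cube $f$ in $S$ satisfies
\begin{equation}\label{tc}
f(\ep,0)=f(\ep,1)\ \textrm{ for all }\ep\neq\wec{1}
\quad\Longrightarrow\quad
f(\wec{1},0)=f(\wec{1},1).
\end{equation}
It is {\bf supernilpotent} if this holds for some $k$.

For congruences $\alpha,\beta,\delta$, the relation
$C(\alpha,\beta;\delta)$ says that
\[
p(\wec{a},\wec{b})\equiv p(\wec{a},\wec{b}')\pmod\delta
\quad\Longrightarrow\quad
p(\wec{a}',\wec{b})\equiv p(\wec{a}',\wec{b}')\pmod\delta
\]
for all polynomials $p$ and all tuples
$\wec{a}\mathrel{\alpha}\wec{a}'$, $\wec{b}\mathrel{\beta}\wec{b}'$.
We say that $S$ is {\bf left nilpotent} of class at most $c$ if there are
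congruences $\theta_0=1,\theta_1,\ldots,\theta_c=0$ with
$C(1,\theta_j;\theta_{j+1})$ for all $j<c$. It is {\bf right nilpotent} of
class at most $c$ if the same holds with $C(\theta_j,1;\theta_{j+1})$. By
the monotonicity of the commutator, these conditions say that the series
$1,[1,1],[1,[1,1]],\ldots$, respectively $1,[1,1],[[1,1],1],\ldots$,
reaches $0$ in $c$ steps.

\begin{df}
A semigroup $S$ is {\bf $n$-cancellative} if, for all $r\in S^n$ and
$u,x,y\in S$,
\[
urx=ury\ \Longrightarrow\ rx=ry
\qquad\textrm{and}\qquad
xru=yru\ \Longrightarrow\ xr=yr.
\]
\end{df}

An $n$-cancellative monoid is cancellative, since we may take $r=1$.

\begin{lm}\label{cancel}
If
\begin{itemize}
\item $S$ is a semigroup, $n\geq 1$, and
\item $S$ is $n$-supernilpotent, or is left nilpotent of class at most $n$,
\end{itemize}
then $S$ is $n$-cancellative.
\end{lm}

\begin{proof}
The hypotheses are unchanged if the multiplication is reversed, so it is
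enough to prove the first implication. Let $r=r_1\cdots r_n$, and suppose
that $urx=ury$.

Assume that $S$ is $n$-supernilpotent. For $j\leq n$ put
\[
s_j(0)=ur_1\cdots r_j,\qquad s_j(1)=r_j,
\]
and put $s_{n+1}(0)=x$, $s_{n+1}(1)=y$. Consider the cube
\[
f(\ep,t)=s_1(\ep_1)\cdots s_n(\ep_n)\,s_{n+1}(t).
\]
If $\ep\neq\wec{1}$, then by looking at the largest $j$ with $\ep_j=0$ we
see that $f(\ep,t)=w\,ur\,s_{n+1}(t)$ for some $w\in\hat S$ that does not
depend on $t$. Hence $f(\ep,0)=f(\ep,1)$, and (\ref{tc}) gives $rx=ry$.

Assume instead that $\theta_0,\ldots,\theta_n$ witness left nilpotence.
Let $w_j$ be the product of the last $j$ factors of $r$, with $w_0=1$. We
claim that $w_jx\mathrel{\theta_j}w_jy$. This is clear for $j=0$. If it
holds for some $j<n$, then $z\cdot w_jx=z\cdot w_jy$ for
$z=ur_1\cdots r_{n-j}$. By $C(1,\theta_j;\theta_{j+1})$ the two sides
remain $\theta_{j+1}$-related when $z$ is replaced by $r_{n-j}$, and this
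is the claim for $j+1$. For $j=n$ we get $rx=ry$.
\end{proof}

The next lemma supplies the substitute for commutators. Low-dimensional
configurations of a similar kind occur in the independent systems of word
equations of Karhum\"aki and Plandowski \cite{karhumaki-plandowski}.

\begin{lm}\label{free}
If
\begin{itemize}
\item $F$ is the free semigroup on $\{a,b\}$, and
\item $k\geq 0$,
\end{itemize}
then there is a $(k+1)$-cube $f$ in $F$ such that $f(\ep,0)=f(\ep,1)$ for
all $\ep\neq\wec{1}$, while $f(\wec{1},0)$ and $f(\wec{1},1)$ are distinct
words of the same length.
\end{lm}

\begin{proof}
We use induction on $k$. For $k=0$ take $f(0)=a$ and $f(1)=b$.

Suppose that $f$ has been found for $k$. Let $m$ bound the lengths of all
values of all letters of $f$, and put $K=5m+3$. For $t\in\{0,1\}$ define
an endomorphism $\tau_t$ of $F$ by
\[
\tau_t(a)=a^K\,b\,a^K,\qquad \tau_t(b)=a^{K+t}\,b\,a^{K-t}.
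\]
Both endomorphisms multiply lengths by $2K+1$. The word $\tau_0(w)$
depends only on the length of $w$, while $\tau_1$ is injective. Therefore
the function
\[
f'(t,\ep,\eta)=\tau_t\bigl(f(\ep,\eta)\bigr)
\]
satisfies $f'(t,\ep,0)=f'(t,\ep,1)$ unless $(t,\ep)=\wec{1}$, in which case
the two words are distinct and have the same length. It remains to show
that $f'$ is a cube.

Put $g(t)=a^{1+t}$ and $h(t)=a^{2-t}$. We claim that for every $u\in F$ of
length at most $m$ there are $c_1,\ldots,c_m\in\{a,b\}$ and
$z_0,\ldots,z_m\in F$, none of which depends on $t$, such that
\begin{equation}\label{pattern}
\tau_t(u)=z_0\prod_{i=1}^m g(t)\,c_i\,h(t)\,z_i .
\end{equation}
Indeed, $\tau_t(a)$ does not depend on $t$, and
$\tau_t(b)=a^{K-1}\cdot g(t)\,b\,h(t)\cdot a^{K-2}$. So if $b$ occurs $p$
times in $u$, then
\[
\tau_t(u)=z_0\prod_{i=1}^p g(t)\,b\,h(t)\,z_i,
\]
where the $z_i$ are nonempty words not depending on $t$, and $z_p$ ends
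with $a^{K-2}$. Since $K-2>5m$, we can remove $a^{5(m-p)}$ from the end of
$z_p$ and still have a nonempty word. We restore what was removed as $m-p$
further factors $g(t)\,a\,h(t)\,a=a^5$. This proves (\ref{pattern}).

Now let $s$ be a letter of $f$, of direction $j$. Apply (\ref{pattern}) to
$u=s(0)$ and to $u=s(1)$. The two values obtained for each $z_i$ and each
$c_i$ form a letter of direction $j$, while $g$ and $h$ are letters of the
new direction $t$. Thus $\tau_t$ turns each letter of $f$ into a product of
letters, and $f'$ is a $(k+2)$-cube.
\end{proof}

So $F$ is not supernilpotent. Moreover, by applying (\ref{tc}) to the
homomorphic images of $f$, we see that every $k$-supernilpotent semigroup
satisfies the nontrivial identity $f(\wec{1},0)\approx f(\wec{1},1)$.

We will need one fact about nilpotent groups. It belongs to the theory of
polynomial maps (see \cite{leibman}), and we include a proof.

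\begin{lm}\label{group}
If
\begin{itemize}
\item $G$ is a nilpotent group of class at most $c$,
\item $\Phi\colon\{0,1\}^m\to G$ is a pointwise product of functions, each
of which depends on at most $d$ coordinates,
\item $m>cd$, and
\item $\Phi(\ep)=1$ for all $\ep\neq\wec{1}$,
\end{itemize}
then $\Phi(\wec{1})=1$.
\end{lm}

\begin{proof}
Identify vertices with subsets of $\{1,\ldots,m\}$, and list these as
$J_1,\ldots,J_N$ in order of nondecreasing size. Let
$G=G_1\geq G_2\geq\cdots$ be the lower central series, and put $G(J)=G_i$
for $i=\max(1,\lceil |J|/d\rceil)$. Then
$[G(J),G(J')]\leq G(J\cup J')$ and $G(J_N)=\{1\}$. For $g\in G$ let $g^J$ be
the function with value $g$ at the supersets of $J$ and value $1$
elsewhere.

Let $H_t$ be the group generated by all $g^{J_s}$ with $s\geq t$ and
$g\in G(J_s)$. The formula $[g^J,h^{J'}]=[g,h]^{J\cup J'}$ shows that
$H_{t+1}$ is normal in $H_t$. Hence every element of $H_1$ can be written
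as $g_1^{J_1}\cdots g_N^{J_N}$ with $g_t\in G(J_t)$.

A function that depends only on the coordinates in a set $D$ is a product
of functions $g^J$ with $J\subseteq D$, as one sees by matching its values
in order of increasing $|J|$. Therefore $\Phi\in H_1$, and we may write
$\Phi=g_1^{J_1}\cdots g_N^{J_N}$. Evaluating at $J_1,\ldots,J_{N-1}$ in turn
gives $g_1=\cdots=g_{N-1}=1$. So $\Phi(\wec{1})=g_N=1$.
\end{proof}

A {\bf group of fractions} of a semigroup $T$ is a group $G\supseteq T$
with $G=TT^{-1}=T^{-1}T$. By Ore's theorem
\cite[Section~1.10]{clifford-preston}, a cancellative semigroup $T$ has one
if $xT\cap yT$ and $Tx\cap Ty$ are nonempty for all $x,y\in T$. This is the
case whenever $T$ satisfies an identity between two distinct words of the
same length in two variables. To see it, cancel the longest common prefix
of the two words, and then do the same with the longest common suffix.

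\begin{lm}\label{fractions}
If
\begin{itemize}
\item $T$ is a cancellative semigroup, and
\item $T$ is $k$-supernilpotent,
\end{itemize}
then $T$ has a group of fractions that is nilpotent of class at most $k$.
\end{lm}

\begin{proof}
By Lemma~\ref{free} and the preceding remark, $T$ has a group of fractions
$G$. Since $G=TT^{-1}$, for any two elements $g,g'\in G$ there is a
$t\in T$ with $gt,g't\in T$.

Let $f$ be a $(k+1)$-cube in $G$ with letters $s_1,\ldots,s_m$. Put $t_0=1$,
and choose $t_1,\ldots,t_m\in T$ one after another so that both values of
$t_{\ell-1}^{-1}s_\ell\,t_\ell$ lie in $T$. The product of these new letters
is $f\,t_m$, which is therefore a cube in $T$. It satisfies (\ref{tc}), and
hence so does $f$.

Now we read a commutator as a cube with one exceptional entry, as in
\cite[Lemma~2.2]{kearnes-szendrei}. For $g_1,\ldots,g_{k+1}\in G$ the
function $[g_1^{\ep_1},\ldots,g_{k+1}^{\ep_{k+1}}]$ is a cube in $G$, and it
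equals $1$ at every vertex other than $\wec{1}$. By (\ref{tc}),
$[g_1,\ldots,g_{k+1}]=1$.
\end{proof}

\begin{thm}\label{monoids}
Suppose that $S$ is a monoid or a cancellative semigroup, and $k\geq1$.
The following are equivalent.
\begin{enumerate}
\item[(1)] $S$ is $k$-supernilpotent.
\item[(2)] $S$ embeds in a nilpotent group of class at most $k$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, then $S$ is cancellative by Lemma~\ref{cancel}, and
Lemma~\ref{fractions} gives (2). If (2) holds and $f$ satisfies the
hypothesis of (\ref{tc}), then Lemma~\ref{group} applies to
$\Phi(\ep,t)=f(\ep,0)^{-1}f(\ep,t)$ with $d=1$ and $m=k+1$. Its conclusion
is that of (\ref{tc}).
\end{proof}

\section{Supernilpotence for Arbitrary Semigroups}\label{sec-semigroups}

To use the results above, we must find a cancellative semigroup inside a
semigroup $S$ that may have no idempotents. For $e\in S$, the {\bf local
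semigroup} $T_e$ is the set $eSe$ with the product
\[
(exe)\circ(eye)=exeye.
\]
This is well defined, since $exeye=(exe)ye=ex(eye)$. (It is a relative of
the local divisor \cite{diekert-kufleitner}.)

\begin{lm}\label{local}
If
\begin{itemize}
\item $S$ is an $n$-cancellative semigroup,
\item $e\in S^n$, and
\item $S$ is $c$-supernilpotent, or is right nilpotent of class at most $c$,
\end{itemize}
then $T_e$ has a group of fractions that is nilpotent of class at most $c$.
\end{lm}

\begin{proof}
If $exeye=exey'e$, then $n$-cancellation with $u=ex$ and $r=e$ gives
$eye=ey'e$. By symmetry, $T_e$ is cancellative.

A cube in $T_e$ has the form $es_1es_2\cdots es_me$, so it is also a cube in
$S$. Thus if $S$ is $c$-supernilpotent, then so is $T_e$, and
Lemma~\ref{fractions} applies.

Now let $\theta_0,\ldots,\theta_c$ witness right nilpotence. We adapt the
argument of \cite{malcev,neumann-taylor}. Let $X\mathrel{\theta_j}Y$ and
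$t,s,v\in S$. The polynomial $p(\xi,\eta_1,\eta_2)=\eta_1\xi\eta_2$
satisfies $p(X,tXs,v)=p(X,t,sXv)$. By $C(\theta_j,1;\theta_{j+1})$ we may
replace its first argument by $Y$, and we obtain
\begin{equation}\label{swap}
tXsYv\equiv tYsXv\pmod{\theta_{j+1}}.
\end{equation}
Define words by $X_0=x$, $Y_0=y$ and
\[
X_{j+1}=z_jX_jz_jY_jz_j,\qquad Y_{j+1}=z_jY_jz_jX_jz_j.
\]
For $X,Y\in eSe$ and $z=ese$ we have
$z\circ X\circ z\circ Y\circ z=(es)XsY(se)$. So (\ref{swap}) shows, by
induction, that the values of $X_j$ and $Y_j$ in $T_e$ are
$\theta_j$-related. Hence $T_e$ satisfies $X_c\approx Y_c$. When every
$z_j$ is set equal to $x$ this is an identity between distinct words of
the same length, so $T_e$ has a group of fractions $G$.

It remains to show that a group $G=T^{-1}T$ has class at most $c$ whenever
its subsemigroup $T$ satisfies $X_c\approx Y_c$. For $c=0$ the group is
trivial. For $c>0$, let $X$ and $Y$ be the values of $X_{c-1}$ and $Y_{c-1}$
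under some assignment in $T$. Then $XzY=YzX$ for all $z\in T$, so
$z(XY^{-1})z^{-1}=Y^{-1}X$ does not depend on $z\in T$. It follows that
$XY^{-1}$ commutes with $T^{-1}T=G$. Thus the image of $T$ in $G/Z(G)$
satisfies $X_{c-1}\approx Y_{c-1}$, and we finish by induction.
\end{proof}

The {\bf $n$-th annihilator congruence} of $S$ is
\[
\rho_n=\{(x,y)\mid xr=yr\textrm{ and }rx=ry\textrm{ for all }r\in S^n\}.
\]
The semigroup $S$ is {\bf weakly reductive} if $\rho_1=0$. Monoids and
cancellative semigroups are clearly weakly reductive. So are regular
semigroups: if $x\mathrel{\rho_1}y$, $xx'x=x$ and $yy'y=y$, then $x=xx'y$,
and so $x=xx'yy'y=xy'y=yy'y=y$.

By the Rees theorem \cite[Chapter~3]{clifford-preston}, the completely
simple semigroups with maximal subgroup $G$ are, up to isomorphism, the
{\bf Rees matrix semigroups} $A\times G\times B$ with product
\[
(i,g,\lambda)(j,h,\mu)=(i,\;gP(\lambda,j)h,\;\mu),
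\]
where $P\colon B\times A\to G$ is any function. The next construction is
in the spirit of the theory of orders in such semigroups
\cite{fountain-petrich}.

\begin{lm}\label{rees}
If
\begin{itemize}
\item $S$ is an $n$-cancellative semigroup,
\item $e\in S^n$, and
\item $T_e$ has a group of fractions $G$,
\end{itemize}
then there is a homomorphism from $S^n$ to a Rees matrix semigroup over $G$
whose kernel is the restriction of $\rho_n$ to $S^n$.
\end{lm}

\begin{proof}
Put $I=S^n$. For $x\in S$ let $\gamma(x)$ denote $exe$, viewed as an element
of $G$. Then $\gamma(xey)=\gamma(x)\gamma(y)$. For $y\in I$ and
$p,q\in\hat S$, cancellation in $e\cdot y\cdot pe=e\cdot y\cdot qe$ shows that
\begin{equation}\label{lift}
\gamma(yp)=\gamma(yq)\quad\Longrightarrow\quad ype=yqe.
\end{equation}
The hypotheses are left-right symmetric, so the dual of each statement
proved below is also true.

We first show that
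\begin{equation}\label{overlap}
\gamma(urv)=\gamma(ur)\,\gamma(r)^{-1}\,\gamma(rv)
\qquad(r\in I,\ u,v\in\hat S).
\end{equation}
Write $\gamma(ur)\gamma(r)^{-1}=\gamma(s)^{-1}\gamma(s')$ with $s,s'\in S$.
Then $\gamma(seur)=\gamma(s'er)$, that is,
$eseu\cdot r\cdot e=es'e\cdot r\cdot e$. Cancellation gives $eseur=es'er$.
Multiplying on the right by $ve$, we get
$\gamma(s)\gamma(urv)=\gamma(s')\gamma(rv)$, which is (\ref{overlap}).

For $x,y\in I$, write $x\R y$ if $xS\cap yS\neq\emptyset$, and $x\L y$ if
$Sx\cap Sy\neq\emptyset$. The relation $\R$ is reflexive and symmetric. To
see that it is transitive, let $xp=yq$ and $yq'=zp'$. As $G$ is a group of
fractions, there are $w,w'\in S$ with
$\gamma(yq)\gamma(w)=\gamma(yq')\gamma(w')$. By (\ref{lift}) we have
$yq\,ewe=yq'\,ew'e$, so $xp\,ewe=zp'\,ew'e$. Thus $\R$ and $\L$ are
equivalence relations on $I$.

For $u,v\in\hat S$ we clearly have $xv\R x$, and $x\R y$ implies $ux\R uy$.
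By (\ref{overlap}), the element $\gamma(ux)\gamma(x)^{-1}$ is unchanged when
$x$ is multiplied on the right. Together with its dual, this gives
\begin{equation}\label{invariance}
\begin{aligned}
x\R y&\quad\Longrightarrow\quad
\gamma(ux)\gamma(x)^{-1}=\gamma(uy)\gamma(y)^{-1},\\
x\L y&\quad\Longrightarrow\quad
\gamma(x)^{-1}\gamma(xv)=\gamma(y)^{-1}\gamma(yv).
\end{aligned}
\end{equation}
Hence the formula
\[
P(x/{\L},\,y/{\R})=\gamma(x)^{-1}\gamma(xy)\gamma(y)^{-1}
\]
defines a function $P\colon I/{\L}\times I/{\R}\to G$. Since $xy\R x$ and
$xy\L y$, the map
\[
\psi(x)=(x/{\R},\;\gamma(x),\;x/{\L})
\]
is a homomorphism from $I$ to the Rees matrix semigroup determined by $P$.

If $x,y\in I$ are $\rho_n$-related, then $xe=ye$ and $ex=ey$, so
$\psi(x)=\psi(y)$. Conversely, suppose that $\psi(x)=\psi(y)$. By
(\ref{invariance}),
\begin{equation}\label{same}
\gamma(xv)=\gamma(yv)\quad\textrm{for all }v\in\hat S.
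\end{equation}
Choose $p,q\in S$ with $xp=yq$. Then $\gamma(yp)=\gamma(xp)=\gamma(yq)$, so
(\ref{lift}) gives $ype=yqe=xpe$. Thus $xp'=yp'$ for $p'=pe$.

Now let $r\in I$ be arbitrary. Choose $w,w'\in S$ with
$\gamma(xr)\gamma(w)=\gamma(xp')\gamma(w')$. By (\ref{same}) this equation
also holds with $y$ in place of $x$. Two applications of (\ref{lift}) yield
\[
xr\,ewe=xp'\,ew'e=yp'\,ew'e=yr\,ewe,
\]
and cancellation gives $xr=yr$. Dually $rx=ry$, so $x\mathrel{\rho_n}y$.
\end{proof}

\begin{lm}\label{converse}
If
\begin{itemize}
\item $S$ is a semigroup,
\item $G$ is a nilpotent group of class at most $c$, where $c\geq1$, and
\item $S^n$ embeds in a Rees matrix semigroup over $G$,
\end{itemize}
then $S$ is $4nc$-supernilpotent.
\end{lm}

\begin{proof}
Let $k=4nc$, and let $f$ be a $(k+1)$-cube satisfying the hypothesis of
(\ref{tc}). Note that any function of $f$ which is independent of one of
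the first $k$ directions takes the same value at $(\wec{1},0)$ and
$(\wec{1},1)$. In particular we are done if $f$ has fewer than $n$ letters.

Otherwise, cut $f$ into consecutive blocks, each with at least $n$ and
fewer than $2n$ letters. The blocks take values in $S^n$, which we regard
as a subset of the Rees matrix semigroup. The first coordinate of $f$ is
that of the first block, and the third coordinate is that of the last
block. Each depends on fewer than $2n$ directions, so each agrees at
$(\wec{1},0)$ and $(\wec{1},1)$. The middle coordinate $g(\ep,t)$ is a
product of functions, each of which depends on at most two blocks, hence on
at most $4n$ directions. Lemma~\ref{group}, applied to
$g(\ep,0)^{-1}g(\ep,t)$, shows that it agrees there too.
\end{proof}

We turn to the binary commutator. Say that $\theta$ is {\bf central over}
$\delta$ if both $C(1,\theta;\delta)$ and $C(\theta,1;\delta)$ hold. For a
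congruence $\delta$, let
\[
\delta^{+}=\{(x,y)\mid ux\mathrel{\delta}uy\textrm{ and }
xu\mathrel{\delta}yu\textrm{ for all }u\in S\}.
\]
This is a congruence, and every congruence $\theta\leq\delta^+$ is central
over $\delta$. Indeed, both conditions are trivial for a word of length
one, while a longer word keeps its $\delta$-class when one of its factors
is replaced by a $\delta^+$-related element.

Write $\delta^{+j}$ for the result of applying this operation $j$ times.
It consists of the pairs $(x,y)$ such that $uxv\mathrel{\delta}uyv$ whenever
$0\leq i\leq j$, $u\in S^i$ and $v\in S^{j-i}$. In particular,
\begin{equation}\label{bottom}
\rho_n\leq 0^{+2n}.
\end{equation}
So any congruence below $\rho_n$ can be joined to $0$ by $2n$ central
steps. It also follows that in a weakly reductive semigroup, where
$0^+=0$, every $\rho_n$ is $0$.

\begin{lm}\label{series}
If
\begin{itemize}
\item $S$ is an $n$-cancellative semigroup,
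\item $e\in S^n$, and
\item $T_e$ has a group of fractions $G$ that is nilpotent of class at most
$c$,
\end{itemize}
then $S$ is left and right nilpotent of class at most $4n+c$.
\end{lm}

\begin{proof}
We keep the notation from the proof of Lemma~\ref{rees}, and construct a
sequence of congruences from $1$ to $0$, each central over the next.

For $x\in I$ and $j\geq0$, let $R_j(x)$ be the function $u\mapsto ux/{\R}$
on $S^j$, and define $L_j(x)$ dually. For $x,y\in I$ and $v\in S$ we have:
\begin{enumerate}
\item[(i)] $R_j(xv)=R_j(x)$;
\item[(ii)] $R_j(x)=R_j(y)$ implies $R_{j+1}(x)=R_{j+1}(y)$;
\item[(iii)] $R_{j+1}(x)=R_{j+1}(y)$ implies $R_j(vx)=R_j(vy)$.
\end{enumerate}
Let $\mu_j$ consist of the diagonal together with the pairs
$(x,y)\in I\times I$ for which $R_j(x)=R_j(y)$ and $L_j(x)=L_j(y)$. By
(i)--(iii) and their duals, $\mu_j$ is a congruence. Since $ux\R u$ for
$u\in I$, the whole of $I$ is one $\mu_n$-class. Therefore $\mu_n^{+n}=1$,
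and we can pass from $1$ to $\mu_n$ in $n$ central steps.

Next we show that $\mu_{j+1}$ is central over $\mu_j$. Let $p$ be a word, and
let $\wec{b}\mathrel{\mu_{j+1}}\wec{b}'$. Call a position of $p$
\emph{moving} if it holds a variable on which $\wec{b}$ and $\wec{b}'$
differ. If there is no moving position, then there is nothing to prove.
Otherwise $p(\wec{a},\wec{b})$ and $p(\wec{a},\wec{b}')$ lie in $I$ for
every $\wec{a}$, and there are two cases.

If the first position is moving, with values $b$ and $b'$, then (i) gives
\[
R_j\bigl(p(\wec{a},\wec{b})\bigr)=R_j(b),\qquad
R_j\bigl(p(\wec{a},\wec{b}')\bigr)=R_j(b')\qquad\textrm{for every }\wec{a}.
\]
If it is not, then we change the moving positions one at a time, using (i)
and (iii), and obtain
\[
R_j\bigl(p(\wec{a},\wec{b})\bigr)=R_j\bigl(p(\wec{a},\wec{b}')\bigr)
\qquad\textrm{for every }\wec{a}.
\]
So in the matrix
\begin{equation}\label{matrix}
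\begin{bmatrix}
p(\wec{a},\wec{b})&p(\wec{a},\wec{b}')\\
p(\wec{a}',\wec{b})&p(\wec{a}',\wec{b}')
\end{bmatrix}
\end{equation}
the function $R_j$ is constant on both columns or constant on both rows.
The same is true of $L_j$. Consequently one row of (\ref{matrix}) lies in
$\mu_j$ if and only if the other does, and likewise for columns. This is
the required centrality, and it takes us to $\mu_0$ in $n$ more steps.

For a normal subgroup $N$ of $G$, let $\theta_N$ consist of the pairs
$(x,y)\in\mu_0$ with $\gamma(x)^{-1}\gamma(y)\in N$. Thus $\theta_G=\mu_0$.
If $(x,y)\in\mu_0$ and $u,v\in\hat S$, then (\ref{overlap}) and
(\ref{invariance}) provide $g,h\in G$ with
\begin{equation}\label{context}
\gamma(uxv)=g\,\gamma(x)\,h,\qquad \gamma(uyv)=g\,\gamma(y)\,h.
\end{equation}
(For $x=y$ this is trivial.) Hence $\theta_N$ is a congruence.

Put $N'=[N,G]$, and for $(x,y)\in\theta_N$ put
$d(x,y)=\gamma(x)^{-1}\gamma(y)N'$. This is a central element of $G/N'$, and
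it is trivial exactly when $(x,y)\in\theta_{N'}$. We have
$d(x,z)=d(x,y)d(y,z)$, and (\ref{context}) gives $d(uxv,uyv)=d(x,y)$.

Now consider (\ref{matrix}) with $\wec{b}\mathrel{\theta_N}\wec{b}'$.
Changing one position at a time, we find that $d$ has the same value on
both rows, namely the product of the $d(b_i,b_i')$ over all occurrences of
the corresponding variables in $p$. This proves
$C(1,\theta_N;\theta_{N'})$. If one column lies in $\theta_{N'}$, then all
four entries are $\theta_N$-related. Since the values of $d$ on the two
rows are equal, so are its values on the two columns. This proves
$C(\theta_N,1;\theta_{N'})$.

The lower central series of $G$ therefore takes us from $\mu_0$ to
$\theta_{\{1\}}$ in $c$ steps. By Lemma~\ref{rees} we have
$\theta_{\{1\}}\leq\rho_n$, so by (\ref{bottom}) we reach $0$ in $2n$ more.
\end{proof}

The congruence $\rho_n$ is harmless for nilpotence. Our last lemma shows
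that it is not harmless for supernilpotence.

\begin{lm}\label{example}
There is a semigroup $S$ that is not supernilpotent, although $S/\rho_1$
embeds in a nilpotent group of class $2$.
\end{lm}

\begin{proof}
Fix $k\geq1$, and let $X=\{p_0,q_0,\ldots,p_k,q_k,x_1,\ldots,x_k\}$. Let $H_k$
be the free nilpotent group of class $2$ on $X$, factored by the central
subgroup generated by $z=[p_0,q_0]\cdots[p_k,q_k]$. Let $\sigma$ be the
kernel of the natural map from the free semigroup $X^+$ to $H_k$, and put
\[
w=p_0q_0\;x_1\;p_1q_1\;x_2\cdots x_k\;p_kq_k.
\]

We claim that every proper factor $u$ of $w$ is alone in its
$\sigma$-class. A word $u'$ in that class must be a rearrangement of $u$.
In the free nilpotent group, whose derived subgroup is free abelian on the
commutators of pairs of generators, $u^{-1}u'$ is the product of the
commutators of those pairs whose order has been reversed. This product
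must be a power of $z$. Since $u$ omits $p_0$ or $q_k$, it is trivial, and
$u'=u$.

It follows that if $u\neq u'$ are $\sigma$-related and $y\in X^+$, then none
of $yu$, $yu'$, $uy$, $u'y$ equals $w$. So we obtain a congruence $\theta$
from $\sigma$ by moving $w$ to a class of its own. Put $S_k=X^+/\theta$.
The same observation shows that $\sigma/\theta\leq\rho_1$ in $S_k$, and
equality holds because $H_k$ is cancellative. Hence $S_k/\rho_1$ embeds in
$H_k$.

Define a $(k+1)$-cube $f$ in $X^+$ by modifying $w$ as follows. Replace
$x_j$ by $p_0$ if $\ep_j=0$, and replace every block $p_iq_i$ of the
original word by $q_ip_i$ if $t=0$. Then
$f(\ep,0)\mathrel{\sigma}f(\ep,1)$ for every $\ep$, and $f(\ep,t)=w$ only for
$(\ep,t)=(\wec{1},1)$. So the image of $f$ in $S_k$ violates (\ref{tc}).

Finally, take $S=\prod_kS_k$. Then $S/\rho_1$ embeds in $\prod_kH_k$. For
each $k$, the cube just constructed, with its letters held constant in all
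other coordinates, shows that $S$ is not $k$-supernilpotent.
\end{proof}

\begin{thm}\label{main}
Let $S$ be a semigroup, and consider the following properties.
\begin{enumerate}
\item[(1)] $S$ is supernilpotent.
\item[(2)] $S$ is left and right nilpotent.
\item[(3)] For some $n$, $S$ is $n$-cancellative, and $T_e$ has a nilpotent
group of fractions for every $e\in S^n$.
\item[(4)] For some $n$, $(S/\rho_n)^n$ embeds in a completely simple
semigroup whose subgroups are nilpotent.
\item[(5)] For some $n$, $S/\rho_n$ is supernilpotent.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)
\Leftrightarrow(5)$. All five are equivalent if $S$ is weakly reductive or
finite, but $(2)\Rightarrow(1)$ fails in general.

If $S$ is $k$-supernilpotent, then {\rm(3)} and {\rm(4)} hold with $n=k$ and
groups of class at most $k$, and $S$ is left and right nilpotent of class
at most $5k$.
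\end{thm}

\begin{proof}
Lemmas~\ref{cancel} and \ref{local} give both $(1)\Rightarrow(3)$ and
$(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is
Lemma~\ref{series}, $(3)\Rightarrow(4)$ is Lemma~\ref{rees}, and
$(4)\Rightarrow(5)$ is Lemma~\ref{converse}. The bounds in the last sentence
of the theorem come from these lemmas with $n=c=k$.

To prove $(5)\Rightarrow(2)$, apply $(1)\Rightarrow(2)$ to $S/\rho_n$. The
resulting left and right central sequences pull back to sequences of
congruences of $S$ that lead from $1$ to $\rho_n$. By (\ref{bottom}) they
can be continued to $0$.

Lemma~\ref{example} and Theorem~\ref{monoids} give a semigroup that
satisfies (5) but not (1). If $S$ is weakly reductive, then every $\rho_n$
is $0$, so (5) is the same as (1).

Finally, suppose that $S$ is finite and satisfies (3). Property (3)
persists when $n$ is increased, so assume that $n>|S|$. Then two of the
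initial segments of any product of $n$ elements are equal. Hence every
$x\in S^n$ has the form $ufv$ with $f$ idempotent and $u,v\in\hat S$. Since
$f\in S^n$, the finite monoid $fSf=T_f$ is a group. Put $w=fvuf$, and choose
$m\geq3$ with $w^m=f$. Then
\[
x=uw^mv=x\,(uw^{m-2}v)\,x,
\]
so the semigroup $S^n$ is regular. It is therefore weakly reductive, which
means that $\rho_n$ is trivial on $S^n$. Now Lemma~\ref{rees} embeds $S^n$
itself in a Rees matrix semigroup over a nilpotent group, and
Lemma~\ref{converse} gives (1).
\end{proof}

Left nilpotence alone would not suffice in (2). If $\lambda$ is the
congruence ``has the same length as'' on the free semigroup on two
generators, then $C(1,1;\lambda)$ and $C(1,\lambda;0)$ hold. So this
cancellative semigroup is left nilpotent of class $2$, although by
Lemma~\ref{free} it is not supernilpotent.

\end{document}
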